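\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof.}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newenvironment{proofof}[1]{\vspace{1ex}\noindent{\bf Proof of #1.}}{\hspace*{\fill}$\blacksquare$\vspace{1ex}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand{\Rcal}{\mathcal R}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\eR}{\mathbb R}
\newcommand{\Pee}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
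\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\Lk}{Lk}

\begin{document}

\title{On the homotopy type of random Vietoris--Rips complexes\\ with Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Vietoris--Rips complex on $n$ random points of a compact, smooth submanifold $K\subseteq\eR^d$, each displaced by Gaussian noise whose covariance decays with $n$. Suppose the displacements exceed the gaps in the noiseless sample and stay below the reach of $K$. We show that the complex a.a.s.~becomes homotopy equivalent to $K$ at exactly the radius at which its last isolated vertex disappears. We also find an explicit sharp threshold for homology in every degree, and the growth exponent of every Betti number below its threshold. The thresholds \emph{decrease} with the degree. This answers a question of M\"uller and Stehl\'ik. The analogue of the first result for \v{C}ech complexes is false.
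\end{abstract}

\section{Introduction}

The Vietoris--Rips complex is the standard tool for inferring the shape of a space from a finite sample, and one would like to know for which radii it gives the right answer. The survey~\cite{BK} describes what is known for random samples. When the points are drawn from a convex body or a smoothly bounded domain $K\subseteq\eR^d$, M\"uller and Stehl\'ik~\cite{MS} showed that a radius of order $(\ln n/n)^{1/d}$ suffices to recover the homotopy type of $K$. They asked what happens when every point is moved by a random error, and in particular whether there is a threshold result when the covariance of the errors decays with $n$. We settle this for Gaussian errors, in every codimension.

Throughout, $d\geq 2$ and $K\subseteq\eR^d$ is a compact, connected, smooth $m$-dimensional submanifold. Either $0\leq m<d$ and $K$ has no boundary, or $m=d$ and $K$ is a smoothly bounded domain. The probability measure $\nu$ on $K$ has a density that is bounded away from zero and infinity. Our sample is
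\[ X_i:=Y_i+\sigma AZ_i \qquad (i=1,\dots,n), \]
where the $Y_i$ have law $\nu$, the $Z_i$ are standard normal vectors in $\eR^d$, and all are independent. Here $\sigma=\sigma_n$, and $A$ is a fixed symmetric positive definite matrix with largest eigenvalue one. The simplices of the complex $\Rcal(n,r)$ are the subsets of the sample of Euclidean diameter at most $r$. The largest displacement is about
\[ \tau:=\sigma\sqrt{2\ln n}, \]
and we always assume that $\tau\leq\tau_0$ for a constant $\tau_0<\reach(A^{-1}K)$. (The reach is defined in Section~\ref{sec:prelim}.) We write $\simeq$ for homotopy equivalence and \emph{a.a.s.}~for ``with probability tending to one''.

\begin{theorem}\label{thm:hit}
Suppose that $n\tau^m/\ln n\to\infty$. There is a constant $c_2=c_2(K,A,\tau_0)>0$ such that a.a.s.~the following are equivalent, simultaneously for all $0<r\leq c_2$:
\begin{enumerate}
\item $\Rcal(n,r)\simeq K$;
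\item $\Rcal(n,r)$ is connected;
\item $\Rcal(n,r)$ has no isolated vertex.
\end{enumerate}
If $K$ is convex then we can take $c_2=\infty$.
\end{theorem}

So the first connected complex in the filtration already has the right homotopy type. Its radius is the length of the longest edge of the minimum spanning tree, which can be read off from the data without knowing $m$, $\sigma$ or $A$.

The theorem applies even when $K$ is a single point. After rescaling, it then says that the Vietoris--Rips complex of a standard normal sample is a.a.s.~contractible exactly when it is connected. By a theorem of Penrose~\cite{Pen} on the connectivity radius, the contractibility radius therefore has Gumbel fluctuations.

Our second result locates the threshold and describes what happens below it. We set $k:=\min(m,d-1)$ and $\gamma:=1-\sqrt3/2$, and
\[ L:=\max\big(0,\ln(n\sigma^m)\big),\qquad \Lambda:=k\ln(1/\tau)+(d-1)\ln\ln n, \]
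\[ \phi(h):=\sqrt{2L}\,\frac{h}{\sigma}+\frac{h^2}{2\sigma^2},\qquad \Phi_j(r):=\phi(r)+2j\,\phi(\gamma r). \]
Let $\rho_j$ be the positive solution of $\Phi_j(\rho_j)=\Lambda$. Then $\rho_0>\rho_1>\cdots$, and
\[ \rho_0=\sigma\left(\sqrt{2(L+\Lambda)}-\sqrt{2L}\right). \]

\begin{theorem}\label{thm:hom}
Suppose that $n\tau^m/\ln n\to\infty$, and fix $j\geq0$ and $\theta>0$.
\begin{enumerate}
\item\label{hom1} If $\theta>1$ then a.a.s.~$H_q(\Rcal(n,r);\mathbb Z)\cong H_q(K;\mathbb Z)$ for all $q\geq j$ and all $\theta\rho_j\leq r\leq c_2$.
\item\label{hom2} If $\theta<1$ and $r=\theta\rho_j$ then, for every fixed $\eps>0$, a.a.s.~the $j$-th Betti number satisfies
\[ \big|\ln\beta_j(\Rcal(n,r))-(\Lambda-\Phi_j(r))\big|\leq\eps\Lambda. \]
In particular it tends to infinity in probability.
\end{enumerate}
\end{theorem}

Thus $\rho_j$ is a sharp threshold for homology in degree $j$, and the radius in Theorem~\ref{thm:hit} is $(1+o(1))\rho_0$. For example, if $1\leq m<d$ and $\sigma=n^{-a}$ with $0<a<1/m$, then $\rho_0\sim(1-\sqrt{1-ma})\,\tau$. If $\sigma=n^{-o(1)}$ then
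\[ \rho_j\sim\frac{1}{1+(2-\sqrt3)j}\cdot\frac{\sigma\Lambda}{\sqrt{2\ln n}}, \]
which is of smaller order than the noise $\tau$ itself.

The picture behind the formulas is as follows. The sample densely fills a neighbourhood of $K$, which we call the \emph{core}. The boundary of the core has room for about $e^\Lambda$ disjoint balls of radius $\rho_0$. Near a given one, an outlier at height $h$ above the core occurs with probability about $e^{-\phi(h)}$. We show that the cheapest way to create a $j$-cycle uses one outlier at height $r$ and $2j$ outliers at height $\gamma r$.

The hypothesis $n\tau^m/\ln n\to\infty$ marks exactly where the noise begins to change the order of magnitude of the radius in~\cite{MS}.

\begin{corollary}\label{cor:harmless}
Let $m\geq1$. There is a constant $c_1$ such that a.a.s.~$\Rcal(n,r)\simeq K$ for all $c_1(\ln n/n)^{1/m}\leq r\leq c_2$ if and only if $\sigma=O\big(n^{-1/m}(\ln n)^{1/m-1/2}\big)$.
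\end{corollary}

\paragraph{Related work.}
Without noise, the problem goes back to Niyogi, Smale and Weinberger~\cite{NSW08} and to Kahle~\cite{Kah11}. Bobrowski~\cite{Bob} determined the homological thresholds of noiseless \v{C}ech complexes on the torus. There connectivity comes well before the higher homology settles, and he conjectured that for noiseless Vietoris--Rips complexes the thresholds increase with the degree. Theorem~\ref{thm:hom} shows that under noise they decrease.

Earlier work on unbounded noise first discards outliers or estimates the density~\cite{BMT,NSW11}. The spurious homology created by the tails of a fixed distribution was studied by Adler, Bobrowski and Weinberger~\cite{ABW} and by Owada and Adler~\cite{OA}.

There are also deterministic reconstruction theorems for Vietoris--Rips complexes, among them those of Attali, Lieutier and Salinas~\cite{ALS}, Kim et al.~\cite{Kim} and Wang and Zhou~\cite{WZ}. They require the radius to exceed a constant multiple of the Hausdorff distance from the sample to the target. Applied to the core, such a theorem would give the order of magnitude of $\rho_0$. It cannot reach the threshold, where the outliers are as far from the core as the radius itself.

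Our Lemma~\ref{lem:anchor} is in the spirit of these theorems and of Dowker duality~\cite{Dow}. The averaging in Lemma~\ref{lem:head} comes from the classical proof of Jung's theorem. The use of lower links, and of cross-polytopes with a maximal face, follows~\cite{Kah09,Kah11,MS,Zar}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $B(x,s)$ for the open Euclidean ball, and $\Rcal(X,r)$ for the Vietoris--Rips complex of a finite set $X\subseteq\eR^d$. It is the clique complex $\Kcal(G)$ of the graph $G$ in which distinct points are adjacent when their distance is at most $r$. A \emph{non-edge} is a pair of distinct non-adjacent vertices. Points of the geometric realization of a complex are regarded as probability vectors supported on its simplices. Homology has integer coefficients, and the complex without vertices has reduced homology $\mathbb Z$ in degree $-1$.

The \emph{reach} of a compact set $C\subseteq\eR^d$ is the supremum of those $R$ for which every point $w$ with $\dist(w,C)<R$ has a unique nearest point $\pi(w)\in C$. It is positive for smooth manifolds and infinite for convex sets. The next result collects parts of Theorem~4.8, Corollary~4.9 and Theorem~4.18 of~\cite{Fed}.

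\begin{theorem}[Federer]\label{thm:fed}
Let $C$ be compact and $0<R<\reach(C)$. The map $\pi$ is continuous at distance less than $R$ from $C$. If $0<\dist(w,C)<R$, $p=\pi(w)$ and $u=(w-p)/\norm{w-p}$, then $B(p+Ru,R)$ misses $C$, that is,
\begin{equation}\label{eq:fed}
2R\ip{z-p}{u}\leq\norm{z-p}^2\qquad\text{for all }z\in C.
\end{equation}
For $0\leq b<R$, the closed $b$-neighbourhood of $C$ deformation retracts onto $C$ and has reach at least $R-b$. Finally, $\reach(AC)\geq R/\norm{A^{-1}}^2$.
\end{theorem}

We also use that the binomial distribution with parameters $n,q$ is within total variation distance $q$ of the Poisson distribution with the same mean~\cite{BH}. Hence on a set of probability $o(1)$ the sample can be coupled to agree a.a.s.~with a Poisson process.

We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ if also $g\lesssim f$. Implicit constants may depend on $K,\nu,A,\tau_0$ and on parameters that have been fixed. The function $\phi$ is convex and increasing, and
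\begin{equation}\label{eq:phi}
\theta^2\phi(h)\leq\phi(\theta h)\leq\theta\phi(h)\qquad(0\leq\theta\leq1).
\end{equation}
We abbreviate $\rho:=\rho_0$, so that $\phi(\rho)=\Lambda$ and $\rho_j\asymp\rho$ for fixed $j$.

Suppose that $n\tau^m/\ln n\to\infty$. Then $\ln\ln n\lesssim\Lambda\leq(1+o(1))\ln n$. If $\sigma^m\geq n^{-1/2}$ then $L\asymp\ln n$, and otherwise $k\geq1$ and $\Lambda\asymp\ln n$. In both cases $L+\Lambda\asymp\ln n$. It follows that
\begin{equation}\label{eq:rho}
\rho\asymp\frac{\tau\Lambda}{\ln n}\to0,\qquad \tau^{d-1-k}\rho^{1-d}=e^{\Lambda+o(\Lambda)},\qquad\text{and either }\sigma^m\geq n^{-1/2}\text{ or }\rho\asymp\tau.
\end{equation}

\section{Proofs}

\subsection{The proof of Theorem~\ref{thm:hit}}

The first two lemmas are deterministic. Let $C\subseteq\eR^d$ be compact and let $X\subseteq\eR^d$ be finite. The \emph{height} of a point is $h(x):=\dist(x,C)$. For $0<\delta\leq1/500$ and $M\geq1$, we call $(C,X,r)$ \emph{$(\delta,M)$-admissible} if
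\begin{itemize}
\item $\reach(C)>8(M+2)^2r/\delta$;
\item every point of $C$ is at distance less than $\delta r$ from $X$;
\item every point of $X$ has height at most $Mr$.
\end{itemize}
A simplex of $\Delta:=\Rcal(X,r)$ is \emph{anchored} if it is contained in $B(c,(1-\delta)r)$ for some $c\in C$, which we call an \emph{anchor}. The anchored simplices form a subcomplex $\Delta_0$.

\begin{lemma}\label{lem:anchor}
If $(C,X,r)$ is $(\delta,M)$-admissible then $\Delta_0\simeq C$.
\end{lemma}

\begin{proof}
We rescale so that $r=1$, and put $R:=8(M+2)^2/\delta$. We first claim that, for $s\leq1$,
\begin{equation}\label{eq:proj}
w\in\conv(C\cap B(x,s))\quad\Longrightarrow\quad \pi(w)\in B(x,s).
\end{equation}
We can assume $0<h(w)\leq2$. With $p,u$ as in~\eqref{eq:fed}, every $z\in C\cap B(x,s)$ satisfies
\[ 2R\ip{z-p}{u}\leq\norm{z-p}^2<s^2-\norm{x-p}^2+2\ip{z-p}{x-p}. \]
The outer expressions are affine in $z$, so the inequality between them also holds for $z=w$. This gives $2Rh(w)<s^2-\norm{x-p}^2+2h(w)\norm{x-p}$. Since $\norm{x-p}\leq3\leq R$, we get $\norm{x-p}<s$, as claimed.

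Define $f_1:C\to\Delta_0$ by taking the coordinate $f_1(c)_x$ proportional to $\max(0,\delta-\norm{c-x})$. For a map in the other direction, choose an anchor $c_S$ for each simplex $S$ of $\Delta_0$. For a point $\lambda$ of $\Delta_0$ set
\[ S_\theta(\lambda):=\{x:\lambda_x>\theta\max_y\lambda_y\},\qquad f_2(\lambda):=\pi\left(2\int_0^{1/2}c_{S_\theta(\lambda)}\,d\theta\right). \]
If $x\in S_{1/2}(\lambda)$ then all the anchors in the integral lie in $B(x,1-\delta)$. By~\eqref{eq:proj}, $f_2(\lambda)$ is well defined and is an anchor of $S_{1/2}(\lambda)$. The map $f_2$ is continuous by dominated convergence.

Let $f_3(\lambda)_x$ be proportional to $\max(0,\lambda_x-\frac12\max_y\lambda_y)$. Then $f_3$ is linearly homotopic to the identity of $\Delta_0$, and $f_3(\lambda)$ has support $S_{1/2}(\lambda)$. This support lies in $B(f_2(\lambda),1-\delta)$, while that of $f_1(f_2(\lambda))$ lies in $B(f_2(\lambda),\delta)$. Their union is therefore a simplex, anchored by $f_2(\lambda)$. So $f_3$ is also linearly homotopic to $f_1\circ f_2$.

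Finally, $f_2(f_1(c))$ is within $1-\delta$ of a point of $B(c,\delta)$, hence within distance one of $c$. Applying $\pi$ to the segment between them gives a homotopy from $f_2\circ f_1$ to the identity of $C$.
\end{proof}

To handle the remaining simplices we order $X$ by height, breaking ties arbitrarily. A \emph{head} is a non-anchored simplex $S$ that becomes anchored or empty when its lowest vertex is removed. Its \emph{lower link} $\Lk(S)$ is the subcomplex of $\Delta$ induced by those common neighbours of $S$ that are lower than every vertex of $S$. By listing vertices from the top down, we see that every non-anchored simplex is of the form $S\cup U$ for a unique head $S$ and a unique, possibly empty, face $U$ of $\Lk(S)$. The \emph{index} of $S$ is $|S|-1+N$, where $N$ is the largest number of pairwise disjoint non-edges in $\Lk(S)$.

The next lemma shows that a head of large index requires many high points. It is the source of the constant $\gamma$.

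\begin{lemma}\label{lem:head}
Let $(C,X,r)$ be $(\delta,M)$-admissible and let $S$ be a head.
\begin{enumerate}
\item\label{head1} Every vertex of $S$ has height at least $0.3\,r$.
\item\label{head2} Every non-edge $yz$ of $\Lk(S)$ satisfies $h(y)+h(z)\geq(2\gamma-4\delta)r$.
\item\label{head3} If $S$ has index at least $j$, then there is a set $S\subseteq T\subseteq X$ of diameter at most $2r$, all of whose points have height at least $\delta r$, such that
\[ \sum_{x\in T}\phi(h(x))\geq(1-40\delta)\,\Phi_j(r). \]
\end{enumerate}
\end{lemma}

\begin{proof}
We again take $r=1$. We only use that $\phi(h)$ is a nonnegative combination of $h$ and $h^2$. Write $S=\{x_1,\dots,x_s\}$ with $x_s$ lowest, and $h_i:=h(x_i)$.

Let $D$ be the convex hull of the points of $C$ within distance $M+2$ of $x_1$. Then $\dist(y,D)\leq h(y)$ for every $y\in X$ within distance one of $x_1$. Averaging~\eqref{eq:fed} shows that every point of $D$ has height at most $2\diam(D)^2/R\leq\delta$, with $R$ as in the previous proof. Since $S$ is not anchored,
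\begin{equation}\label{eq:noanchor}
\max_i\norm{x_i-c}\geq1-2\delta\qquad\text{for all }c\in D.
\end{equation}

\ref{head1} If $s=1$ then $h_1\geq1-\delta$. Let $s\geq2$, and suppose some $p\in C$ has $\norm{p-x_s}<0.3$. Let $c$ be an anchor of $S\setminus\{x_s\}$. Then $\ell:=\norm{c-x_s}$ lies in $[1-\delta,2]$. Put $\theta:=1-3/(4\ell)\in[0.24,0.625]$ and $c':=(1-\theta)c+\theta p\in D$. For $i<s$, both $c$ and $x_s$ are within distance one of $x_i$, so
\[ \norm{(1-\theta)c+\theta x_s-x_i}^2\leq1-\theta(1-\theta)\ell^2=1-\tfrac34\theta\ell. \]
Hence $\norm{c'-x_i}\leq1-\frac38\theta\ell+0.3\,\theta\leq0.99$. Also $\norm{c'-x_s}\leq\frac34+0.3\,\theta\leq0.99$. This contradicts~\eqref{eq:noanchor}.

\ref{head2} The midpoint $w$ of $yz$ is within $\sqrt3/2$ of every $x_i$. So~\eqref{eq:noanchor} gives $\dist(w,D)\geq\gamma-2\delta$, and the claim follows because $\dist(\cdot,D)$ is convex.

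\ref{head3} We first show that
\begin{equation}\label{eq:headcost}
\sum_i\phi(h_i)\geq(1-2\delta)\,\Phi_{s-1}(1).
\end{equation}
For $s=1$ this follows from $h_1\geq1-\delta$, so let $s\geq2$. By~\eqref{eq:noanchor} and the minimax theorem, there is a probability vector $\lambda$ such that $\sum_i\lambda_i\norm{x_i-c}^2\geq1-4\delta$ for all $c\in D$. Write $\bar x:=\sum_i\lambda_ix_i$ and $\lambda_*:=\max_i\lambda_i$. Then
\[ \sum_i\lambda_i\norm{x_i-c}^2=\norm{\bar x-c}^2+\sum_{i<l}\lambda_i\lambda_l\norm{x_i-x_l}^2\leq\norm{\bar x-c}^2+\frac{1-\lambda_*^2}{2}. \]
We take $c$ nearest to $\bar x$ and use $\dist(\bar x,D)\leq\sum_i\lambda_ih_i$ to obtain
\[ \sum_i\lambda_ih_i^2\geq\Big(\sum_i\lambda_ih_i\Big)^2\geq\frac{1+\lambda_*^2}{2}-4\delta,\qquad\text{and hence}\qquad\sum_i\lambda_ih_i\geq\frac{1+\lambda_*}{2}-8\delta. \]
Since all $h_i\geq0.3$, it follows that
\[ \sum_i(h_i-0.3)\geq\frac12+\frac{0.2-8\delta}{\lambda_*}\geq0.68,\qquad \sum_i(h_i^2-0.09)\geq\frac{\lambda_*}{2}+\frac{0.4}{\lambda_*}\geq0.89. \]
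As $s\geq2$, we get $\sum_ih_i\geq1+0.28(s-1)$ and $\sum_ih_i^2\geq1+0.07(s-1)$. This proves~\eqref{eq:headcost}, because $2\gamma<0.28$ and $2\gamma^2<0.07$.

Now take a largest family of disjoint non-edges of $\Lk(S)$. Let $T$ consist of $S$ and those of their endpoints that have height at least $\delta$. By~\ref{head2}, the retained heights of each non-edge sum to at least $2\gamma-5\delta$. By convexity and~\eqref{eq:phi}, each non-edge contributes at least $2\phi(\gamma-\frac52\delta)\geq2(1-40\delta)\phi(\gamma)$ to the sum. Adding~\eqref{eq:headcost} completes the proof.
\end{proof}

From now on $X:=\{X_1,\dots,X_n\}$. The next two lemmas contain the probabilistic input, and both assume that $n\tau^m/\ln n\to\infty$. An \emph{$(\eps,M)$-cluster} is a nonempty set $T\subseteq X$ of diameter at most $M\rho$ whose points all have height at least $\eps\rho$. Its \emph{cost} is $\sum_{x\in T}\phi(h(x))$.

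\begin{lemma}\label{lem:core}
There are deterministic compact sets $C=C_n\simeq K$, whose reach is bounded below by a positive constant depending on $K,A,\tau_0$ and which are convex if $K$ is, such that the following hold a.a.s.~for all fixed $0<\eps<1\leq M$ and every sequence $w=w_n\geq0$.
\begin{enumerate}
\item\label{core1} Every point of $C$ is within $\eps\rho$ of $X$, and every point of $X$ has height at most $2\rho$.
\item\label{core2} Every $(\eps,M)$-cluster has at most $3/\eps^2$ points, and at most $e^{(1+\eps)\Lambda-w}$ of these clusters have cost at least $w$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:plant}
Fix $\eps,\xi>0$, $0<a'<a$, and a finite subset $P$ of the open disc in $\eR^2$ with centre $(0,a)$ and radius $a'$. Suppose that $r\asymp\rho$ and $w:=\sum_{(s',s)\in P}\phi(sr)\leq(1-2\eps)\Lambda$. Then a.a.s.~there are at least $e^{(1-\eps)\Lambda-w}$ points $p$, with pairwise disjoint balls $B(p,3ar)$, each having orthonormal vectors $e,v$ such that:
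\begin{enumerate}
\item the points of $X$ in $B(p+arv,a'r)$ can be matched bijectively to the points $p+r(s'e+sv)$ with $(s',s)\in P$, matched points being within distance $\xi r$;
\item some point of $X$ is within distance $\xi r$ of $p$.
\end{enumerate}
\end{lemma}

We postpone their proofs and first deduce the theorem.

\begin{proofof}{Theorem~\ref{thm:hit} assuming Lemmas~\ref{lem:core} and~\ref{lem:plant}}
We treat three ranges of $r$.

Apply Lemma~\ref{lem:plant} with $r=0.995\rho$, $P=\{(0,1.002)\}$, $a=1.002$, $a'=1.001$ and $\xi=10^{-4}$. By~\eqref{eq:phi} we have $w\leq0.998\Lambda$, so a.a.s.~there is an isolated vertex. All three statements are then false for every $r\leq0.995\rho$.

Let $10\rho\leq r\leq c_2$. If $c_2$ is a small enough multiple of the lower bound on $\reach(C)$, then by Lemma~\ref{lem:core} the triple $(C,X,r)$ is a.a.s.~$(1/500,1)$-admissible for all such $r$. No upper bound on $r$ is needed if $C$ is convex. All heights are at most $r/5$, so Lemma~\ref{lem:head}\ref{head1} shows that there are no heads. Hence $\Delta=\Delta_0\simeq C\simeq K$, and all three statements are true.

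Finally let $0.995\rho\leq r\leq10\rho$, and take $\delta:=10^{-4}$. Since $\rho\to0$, a.a.s.~$(C,X,r)$ is $(\delta,3)$-admissible for all such $r$, and no $(\delta/2,20)$-cluster has cost $1.01\Lambda$ or more. On the other hand, by~\eqref{eq:phi},
\[ (1-40\delta)\Phi_1(r)\geq0.996\,(1+2\gamma^2)\,(0.995)^2\Lambda>1.01\Lambda. \]
So by Lemma~\ref{lem:head}\ref{head3} every head has index zero. That is, every head is a single non-anchored vertex whose lower neighbours form a clique. No two non-anchored vertices are adjacent, as they would form a cluster of cost at least $2\phi((1-\delta)r)>1.01\Lambda$.

Thus $\Delta$ arises from $\Delta_0$ by attaching cones over simplices of $\Delta_0$ and adding isolated vertices. The cones do not change the homotopy type. By Lemma~\ref{lem:anchor}, if there is no isolated vertex then $\Delta\simeq K$. The other two implications hold because $K$ is connected.
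\end{proofof}

\begin{proofof}{Corollary~\ref{cor:harmless}}
The condition on $\sigma$ says that $\tau=O(s)$, where $s:=(\ln n/n)^{1/m}$. Suppose it holds. A.a.s.~$\norm{X_i-Y_i}\leq2\tau$ for all $i$. By a union bound over a net, a.a.s.~every point of $K$ is within $O(s)$ of some $Y_i$. If $c_1$ is large and $c_1s\leq r\leq c_2$, then $(K,X,r)$ is $(1/500,1)$-admissible and all heights are below $0.3\,r$. So there are no heads, and $\Delta\simeq K$.

If the condition fails, then $n\tau^m/\ln n\to\infty$ along a subsequence. There $\rho/s\to\infty$ by~\eqref{eq:rho}, and by the previous proof $\Rcal(n,c_1s)$ a.a.s.~has an isolated vertex.
\end{proofof}

We now turn to Lemmas~\ref{lem:core} and~\ref{lem:plant}. Put $K':=A^{-1}K$, fix constants $\tau_0<\tau_1<R'<\reach(K')$, and let
\[ t(x):=\dist(A^{-1}x,K'). \]
Let $\Ncal$ be the manifold of pairs $(y,u)$ with $u$ a unit normal of $K'$ at $y$. When $m=d$ this means an outer normal at a boundary point. The map $(y,u,s)\mapsto y+su$ is a bijection from $\Ncal\times(0,\tau_1]$ onto the set of points whose distance from $K'$ lies in $(0,\tau_1]$. Its Jacobian is $\asymp s^{d-1-k}$, because $\tau_1<\reach(K')$. We write $\mu$ for the law of $X_1$, and define the decreasing function
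\[ g(t):=\begin{cases}\sigma^{m-d}e^{-t^2/2\sigma^2}&\text{if }m<d,\\ (1+t/\sigma)^{-1}e^{-t^2/2\sigma^2}&\text{if }m=d.\end{cases} \]

\begin{lemma}\label{lem:density}
The density of $\mu$ is $\asymp g(t(x))$ on $\{t\leq\tau_1\}$. If $n\tau^m/\ln n\to\infty$ then, for large $n$, there is a $b>0$ with $n\rho^dg(b)=1$. It satisfies $b\leq(1+o(1))\tau$ and $b+\rho\asymp\tau$. For fixed $M$, uniformly in $0\leq h\leq M\rho$,
\begin{align}
n\rho^dg(b+h)&=e^{-\phi(h)+o(\Lambda)},\label{eq:local}\\
n\mu(\{b+h\leq t\leq\tau_1\})&\leq e^{\Lambda-\phi(h)+o(\Lambda)}.\label{eq:global}
\end{align}
\end{lemma}

\begin{proof}
The density at $x$ is $\asymp\sigma^{-d}\int_{K'}e^{-\norm{x'-z}^2/2\sigma^2}dz$, where $x':=A^{-1}x$. It is $\asymp g(0)$ if $x'\in K'$. Otherwise write $x'=y+tu$ with $(y,u)\in\Ncal$, and write $z=y+\zeta-su$ with $\zeta\perp u$. Then
\[ \norm{x'-z}^2=t^2+\norm{z-y}^2+2ts. \]
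If $m<d$ then~\eqref{eq:fed}, applied to $\pm u$, gives $|s|\leq\norm{z-y}^2/2R'$. So $\norm{x'-z}^2-t^2\asymp\norm{z-y}^2$, and the integral is $\asymp\sigma^me^{-t^2/2\sigma^2}$.

Let $m=d$. For a large constant $c$, the set $K'$ contains all $z$ with $\norm\zeta\leq\sigma$ and $0\leq s-c\sigma^2\leq\sigma/(1+t/\sigma)$. There $\norm{x'-z}^2=t^2+O(\sigma^2)$, which gives the lower bound. For the upper bound, note that $\tilde s:=s+\norm{z-y}^2/2R'$ is nonnegative on $K'$ by~\eqref{eq:fed}, and that
\[ \norm{x'-z}^2\geq t^2+(1-\tau_1/R')\norm{z-y}^2+2t\tilde s. \]
On $B(y,R'/2)$ we have $\partial\tilde s/\partial s\geq1/2$, so we can integrate in the coordinates $(\zeta,\tilde s)$. This bounds the integral by $O(\sigma^{d+1}/t)\,e^{-t^2/2\sigma^2}$, the rest of $K'$ being negligible. The bound $O(\sigma^d)\,e^{-t^2/2\sigma^2}$ is immediate. Together these give the upper bound.

In either case of the alternative in~\eqref{eq:rho}, $n\rho^dg(0)=n\sigma^m(\rho/\sigma)^d\to\infty$. So $b$ exists. Since $\rho/\sigma\asymp\Lambda/\sqrt{\ln n}$, taking logarithms gives $b^2/2\sigma^2=L+O(\ln\ln n)$, and hence
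\[ b=\sigma\sqrt{2L}+O(\sigma\sqrt{\ln\ln n}). \]
The two claims on $b$ follow, as $\sigma\sqrt{2L}+\rho=\sigma\sqrt{2(L+\Lambda)}\asymp\tau$. Moreover
\[ \ln\frac{g(b)}{g(b+h)}=\frac{2bh+h^2}{2\sigma^2}+O\Big(\frac\rho\sigma\Big)=\phi(h)+O\Big(\frac\rho\sigma\sqrt{\ln\ln n}\Big)=\phi(h)+o(\Lambda), \]
which is~\eqref{eq:local}. Finally, $g(b+h+s)\leq g(b+h)e^{-s/\rho}$ for $s\geq\rho$ and large $n$. So the left side of~\eqref{eq:global} is
\[ \lesssim n\int_0^\infty g(b+h+s)(b+h+s)^{d-1-k}\,ds\lesssim ng(b+h)\,\rho\,\tau^{d-1-k}, \]
and~\eqref{eq:global} follows from~\eqref{eq:local} and~\eqref{eq:rho}.
\end{proof}

\begin{proofof}{Lemma~\ref{lem:core}}
The core is $C:=\{t\leq b\}$, the image under $A$ of the closed $b$-neighbourhood of $K'$. By Theorem~\ref{thm:fed} we have $C\simeq K$ and $\reach(C)\geq(R'-\tau_1)/\norm{A^{-1}}^2$, and the same bound holds for $\reach(K)$. If $K$ is convex then so is $C$. Since $\norm A=1$, every $x\notin C$ satisfies $h(x)\leq t(x)-b$.

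\ref{core1} We have $n\Pee(\sigma\norm{Z_1}>\tau_1)\to0$, because $\tau\leq\tau_0<\tau_1$. Together with~\eqref{eq:global} and $\phi(2\rho)\geq2\Lambda$, this shows that a.a.s.~$t(X_i)\leq b+2\rho$ for all $i$.

For the covering statement put $\eps':=\eps/(2\norm{A^{-1}})$. If $b\geq2\eps\rho$, let $C':=\{t\leq b-\eps\rho\}$. For $x\in C'$ we have $t\leq b-\eps\rho/2$ on $B(x,\eps'\rho)$. Since now $b\rho/\sigma^2\asymp\tau\rho/\sigma^2\asymp\Lambda$,
\[ n\mu(B(x,\eps'\rho))\gtrsim\frac{g(b-\eps\rho/2)}{g(b)}\geq e^{\eps b\rho/4\sigma^2}=e^{\Omega(\Lambda)}. \]
If $b<2\eps\rho$, let $C':=K$. Now $\rho\asymp\tau$, so $\sigma=o(\rho)$ and $n\mu(B(x,\eps'\rho))\gtrsim n\tau^m$ for $x\in K$. In both cases $n\mu(B(x,\eps'\rho))/\Lambda\to\infty$ uniformly on $C'$.

The set $C'$ has an $\eps\rho$-net of size $e^{O(\Lambda)}$. Indeed, $\ln(1/\rho)=O(\Lambda)$ if $m\geq1$, and $\diam(C)/\rho=O(\ln n)$ if $m=0$. So a.a.s.~every net point is within $\eps'\rho$ of $X$, and then every point of $C$ is within $4\eps\rho$ of $X$. As $\eps$ is arbitrary, this suffices.

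\ref{core2} Fix $s$ and let $h_1,\dots,h_s\in[0,2\rho]$. Consider the $s$-tuples of distinct sample points of diameter at most $M\rho$ whose $i$-th point lies in $\{b+h_i\leq t\leq\tau_1\}$. We apply~\eqref{eq:global} to the first point and~\eqref{eq:local} to the others. This bounds the expected number of such tuples by
\[ \exp\Big(\Lambda-\sum_i\phi(h_i)+o(\Lambda)\Big). \]
Round the values $t(X_i)-b$ down to multiples of $\eta\rho$, for a small constant $\eta$. There are boundedly many patterns, and rounding changes $\sum_i\phi(h_i)$ by $O(\eta\Lambda)$. By Markov's inequality, a.a.s.~at most $e^{(1+\eps/2)\Lambda-w}$ clusters of size $s$ have cost at least $w$.

A cluster of size $\lceil2/\eps^2\rceil$ has cost at least $2\Lambda$ by~\eqref{eq:phi}. So a.a.s.~there is none, and hence no larger one. Summing over the smaller sizes finishes the proof.
\end{proofof}

\begin{proofof}{Lemma~\ref{lem:plant}}
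We may assume that $\xi$ is as small as we like, and we fix another small constant $\omega$. Let $e_1$ be a unit vector with $Ae_1=e_1$. It is normal to $K'$ at a point where $\ip{\cdot}{e_1}$ is maximal. So $\Ncal':=\{(y,u)\in\Ncal:\norm{u-e_1}<\omega\}$ is open and nonempty. For $(y,u)\in\Ncal'$ choose a unit vector $e'\perp u$, tangent to $K'$ at $y$ if $m\geq1$, and set
\[ p:=A(y+bu)\in C,\qquad v:=\frac{A^{-1}u}{\norm{A^{-1}u}},\qquad e:=\frac{Ae'}{\norm{Ae'}}. \]
The vectors $e,v$ are orthonormal. The ball $B(y+R'u,R')$ misses $K'$, and $\norm{A^{-1}u}\geq1$. Hence, for $\norm z=O(\rho)$ with $\ip zv\geq0$,
\begin{equation}\label{eq:tlow}
t(p+z)\geq b+\ip{A^{-1}z}{u}-O(\rho^2)\geq b+\ip zv-o(\rho).
\end{equation}
We also have $A^{-1}v=u+O(\omega)$. For $0\leq s=O(\rho)$ and $s''=O(\rho)$, the point $y+(b+s)u+s''e'$ is within $b+s+o(\rho)$ of $K'$. This holds by tangency if $m\geq1$, and because $\rho=o(b)$ if $m=0$. Therefore
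\begin{equation}\label{eq:tup}
t(p+sv+s'e)\leq b+s+O(\omega\rho)\qquad(0\leq s=O(\rho),\ s'=O(\rho)).
\end{equation}

Choose a maximal family of such points $p$ for which the balls $B(p,3ar)$ are disjoint. Balls of radius $O(\rho)$ around them cover the set $\{A(y+su):(y,u)\in\Ncal',\ b+\rho\leq s\leq b+2\rho\}$, whose volume is $\gtrsim\rho\,\tau^{d-1-k}$. By~\eqref{eq:rho} the family has at least $e^{\Lambda-o(\Lambda)}$ members.

By~\eqref{eq:tlow}, we have $t\geq b+(a-a')r/2$ on $B_p:=B(p+arv,a'r)$. So $n\mu(B_p)=o(1)$ by~\eqref{eq:local}, and the union of the balls $B_p$ has measure at most $n^{-1}e^{\Lambda-\Omega(\Lambda)}=o(1)$ by~\eqref{eq:global}. On this union we can therefore replace the sample by a Poisson process of intensity $n\mu$.

The balls $B(p+r(s'e+sv),\xi r)$ with $(s',s)\in P$ are disjoint and lie in $B_p$. By~\eqref{eq:tup} and~\eqref{eq:local}, the probability that each contains exactly one point and that $B_p$ contains no others is at least $\exp(-w-O(\xi+\omega)\Lambda)$. These events are independent for different $p$. For small $\xi,\omega$, the expected number that occur is at least $e^{(1-\eps/2)\Lambda-w}\to\infty$, and Chebyshev's inequality gives (i). Part (ii) follows from Lemma~\ref{lem:core}\ref{core1}.
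\end{proofof}

\subsection{The proof of Theorem~\ref{thm:hom}}

What is still missing is that a head cannot create homology in a degree above its index. The first part of the next lemma is known from the theory of edge ideals~\cite{HVT}. We include the short proof.

\begin{lemma}\label{lem:flag}
Let $G$ be a graph. If $\tilde H_{q-1}(\Kcal(G))\neq0$ then $G$ has $q$ pairwise disjoint non-edges. If some set of $Q$ vertices meets every non-edge, then the reduced Betti numbers of $\Kcal(G)$ sum to at most $2^Q$.
\end{lemma}

\begin{proof}
For a vertex $v$, let $G_v$ be the subgraph induced by its neighbours. There is an exact sequence
\[ \tilde H_{q-1}(\Kcal(G\setminus v))\to\tilde H_{q-1}(\Kcal(G))\to\tilde H_{q-2}(\Kcal(G_v)). \]
It gives the second statement by induction on $Q$. For the first we use induction on the number of vertices, and we may assume $q\geq1$. Then $G$ is not complete, so it has a non-edge $vw$. One of the two outer groups is nonzero. Hence either $G\setminus v$ has $q$ disjoint non-edges, or $G_v$ has $q-1$ of them, to which we add $vw$.
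\end{proof}

\begin{lemma}\label{lem:filter}
If no head has index at least $q$ then $H_q(\Delta,\Delta_0)=0$. In general, the rank of $H_q(\Delta,\Delta_0)$ is at most the sum of the ranks of $\tilde H_{q-|S|}(\Lk(S))$ over the heads $S$ of index at least $q$.
\end{lemma}

\begin{proof}
Give the $i$-th lowest point of $X$ weight $2^i$, and list the heads $S_1,S_2,\dots$ by increasing total weight. Let $\Delta_i$ consist of $\Delta_{i-1}$ and the simplices $S_i\cup U$, where $U$ is a possibly empty face of $\Lk(S_i)$.

Removing a vertex of $S_i$ from such a simplex leaves a set of weight smaller than that of $S_i$. That set is empty, or anchored, or has an earlier head. So every $\Delta_i$ is a subcomplex, and the chain complex of the pair $(\Delta_i,\Delta_{i-1})$ is the augmented chain complex of $\Lk(S_i)$, shifted by $|S_i|$. Thus
\[ H_q(\Delta_i,\Delta_{i-1})\cong\tilde H_{q-|S_i|}(\Lk(S_i)). \]
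By Lemma~\ref{lem:flag}, this group vanishes unless $S_i$ has index at least $q$. The lemma follows from the exact sequences of the triples $(\Delta_i,\Delta_{i-1},\Delta_0)$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:hom}}
\ref{hom1} The range $10\rho\leq r\leq c_2$ was covered in the proof of Theorem~\ref{thm:hit}. For $\theta\rho_j\leq r\leq10\rho$ we have $\Phi_j(r)\geq\theta\Lambda$. Choose $\delta\leq1/500$ with $(1-40\delta)\theta>1$. By Lemma~\ref{lem:core}, there is a constant $M$ such that a.a.s.~$(C,X,r)$ is $(\delta,M)$-admissible for all these $r$.

A head of index at least $j$ would give, by Lemma~\ref{lem:head}\ref{head3}, a cluster of cost at least $(1-40\delta)\theta\Lambda$. By Lemma~\ref{lem:core}\ref{core2} with $\eps$ small enough, a.a.s.~there is no such cluster. So $H_q(\Delta,\Delta_0)=0$ for all $q\geq j$, and hence $H_q(\Delta)\cong H_q(\Delta_0)\cong H_q(K)$ for all $q\geq j$.

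\ref{hom2} Note that $\Phi_j(r)\leq\theta\Lambda$. For the upper bound, fix a small $\delta>0$. We apply Lemma~\ref{lem:core} to $(\eps',2)$-clusters, where the constant $\eps'\leq\delta$ is chosen with $\eps'\rho\leq\delta r$. A.a.s.~every cluster has at most $Q=O(1)$ points.

Every head of index at least $j$ lies in a cluster of cost at least $(1-40\delta)\Phi_j(r)$, and each cluster contains at most $2^Q$ heads. The vertices of $\Lk(S)$ of height at least $\delta r$ number at most $Q$, and by Lemma~\ref{lem:head}\ref{head2} they meet all its non-edges. Lemmas~\ref{lem:flag} and~\ref{lem:filter} now give
\[ \beta_j(\Delta)\leq\beta_j(K)+4^Q\exp\big((1+\delta)\Lambda-(1-40\delta)\Phi_j(r)\big). \]
This is the required bound once $\delta$ is small enough.

For the lower bound we choose small positive constants $\kappa,\alpha,\eta,\xi$, in this order. We apply Lemma~\ref{lem:plant} with $a=1+\kappa$, $a'=1+\kappa/2$ and the set $P$ consisting of
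\[ x:=(0,1+\kappa),\qquad y_i^\pm:=(0,\gamma+2\kappa)\pm\frac{1+\eta}{2}\,(\cos i\alpha,\sin i\alpha)\qquad(i=1,\dots,j). \]
Let $z:=(0,0)$. We have $\norm{x-z}>1$ and $\norm{y_i^+-y_i^-}>1$. All other distances among these $2j+2$ points are less than one. Indeed, $\norm{y_i^+-y_l^-}=(1+\eta)\cos((i-l)\alpha/2)$, and as $\alpha,\eta\to0$ the distance $\norm{x-y_i^\pm}$ tends to $\sqrt{(\sqrt3/2-\kappa)^2+1/4}<1$. The remaining pairs are clear. These strict inequalities survive perturbations of size $\xi$.

Since $w\leq(1+O(\kappa))\Phi_j(r)$, a.a.s.~the sample contains at least $e^{(1-\eps)\Lambda-\Phi_j(r)}$ disjoint copies of this configuration, scaled by $r$. Each copy spans the boundary of a $(j+1)$-dimensional cross-polytope, and so supports a $j$-cycle. In each copy, $x$ has no neighbours in $X$ other than the $y_i^\pm$. Hence $\{x,y_1^+,\dots,y_j^+\}$ is a maximal simplex of $\Delta$. Its coefficient is zero in every boundary and in the cycles of the other copies, and is $\pm1$ in the cycle of its own copy. So the cycles are linearly independent in homology.
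\end{proofof}

\section{Discussion}

\subsection{A comparison with the \v{C}ech complex}

The \v{C}ech complex of the closed balls of radius $r/2$ around the sample has the same graph as $\Rcal(n,r)$, so the two become connected together. The Vietoris--Rips complex is often viewed as a cheap approximation of the \v{C}ech complex. Under noise, however, it can be correct at radii where the \v{C}ech complex is not.

\begin{proposition}
Let $m\geq1$ and $\sigma=n^{-a}$ with $0<a<1/m$. There is a $\theta>1$ such that, at $r=\theta\rho_0$, a.a.s.~$\Rcal(n,r)\simeq K$ while the first Betti number of the \v{C}ech complex is $n^{\Omega(1)}$.
\end{proposition}

\begin{proof}
The first claim holds for every $\theta>1$, by Theorems~\ref{thm:hit} and~\ref{thm:hom}. Here $\rho^2/\sigma^2\asymp\Lambda\asymp\ln n$, so
\[ 2\phi(\rho/2)=\Lambda-\rho^2/4\sigma^2\leq(1-\Omega(1))\Lambda. \]
For $\theta$ close to one and small constants $\kappa,\eta,\xi$, chosen in this order, we can therefore apply Lemma~\ref{lem:plant} to $P=\{(\pm\frac{1-\eta}{2},\frac12+\kappa)\}$ and the disc with centre $(0,\frac12+\kappa)$ and radius $\frac{1+\kappa}{2}$.

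In each copy the two outliers are adjacent to each other and to the sample point near $p$, which gives a $1$-cycle. A closed ball of radius $r/2$ that contains both outliers has its centre within $O(\sqrt\eta)\,r$ of their midpoint, so it contains no third sample point. The edge between them thus lies in no triangle of the \v{C}ech complex, and the cycles are independent as before.
\end{proof}

\subsection{Suggestions for further work}

When $n\tau^m\asymp\ln n$ we only have the upper bound of Corollary~\ref{cor:harmless}, with an unspecified constant. In this window, gaps in the sample and outliers have comparable costs, and the cheapest obstruction may combine the two. We have not determined it.

The bound on $\tau$ by the reach cannot be raised in general. Let $K$ be the unit sphere in $\eR^d$, let $A$ be the identity, and suppose that $\tau$ tends to a limit greater than one. Then the sample converges in Hausdorff distance to a solid ball, and by Lemmas~\ref{lem:anchor} and~\ref{lem:head} the complex is a.a.s.~contractible for every fixed $r>0$. For other manifolds, the core develops creases beyond the reach, and it would be interesting to know how they affect the thresholds.

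The Gaussian tail enters the topological part of the proof only through the form of $\phi$. This suggests the following.

\begin{conjecture}
Theorem~\ref{thm:hit} remains true if $Z_i$ has density proportional to $\exp(-\norm z^p)$ with $1\leq p\leq2$, and $\tau:=\sigma(\ln n)^{1/p}$.
\end{conjecture}

We expect it to fail for much lighter tails. Two outliers at distance $r$ from each other and at height just above $\sqrt3\,r/2$ have no common neighbour in the core. When the core is thin, they should be cheaper than one isolated vertex as soon as $2(\sqrt3/2)^p<1$.

\end{document}
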